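\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.3cm]{geometry}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{setup}[lemma]{Setup}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Bir}{\mathfrak{Bir}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
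\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Irreducible components of spaces of tensor-product birational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bus\'e, Gonz\'alez-Maz\'on and Schicho proved that the tri-linear birational maps $(\P^1)^3\dashrightarrow\P^3$ form eight irreducible components, all unirational. We extend this theorem in the degree and in the dimension. For every $d\geq 1$ we determine the irreducible components of the set of birational maps of tri-degree $(1,1,d)$. There are exactly $(5d^2+27d-16)/2$ of them, all are rational, and we give their dimensions and their general members. For multi-linear birational maps $(\P^1)^n\dashrightarrow\P^n$, we prove that the number of components is doubly exponential in $n$, and that some components are not unirational when $n$ is large.
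\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}
A tensor-product volume is a rational map $(\P^1)^3\dashrightarrow\P^3$ of a prescribed tri-degree. If it is birational, preimages are given by a closed formula, which is useful in geometric modeling \cite{BM}. Birational maps are rare, and they come in several unrelated families, namely the irreducible components of the algebraic set that they form. One would like to know how many families there are and whether each can be described by free parameters.

\subsection*{Previous works and context}
Bus\'e, Gonz\'alez-Maz\'on and Schicho \cite[Theorem 4.1 and \S5]{BGS} answered both questions for the set $\Bir_{(1,1,1)}$ of tri-linear birational maps, taken up to automorphisms of the target. It has eight components, of dimensions $6$, $7$ and $8$. They are unirational, and they are indexed by the \textit{type}, which records the degrees of the inverse. The later works \cite{BM,JMS} treat the construction and the real geometry of tri-linear maps, and the thesis \cite{Maz} treats multi-linear maps in any dimension when the inverse is also multi-linear. For maps $(\P^1)^2\dashrightarrow\P^2$ see \cite{Bot,SGW}.

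For Cremona transformations of a fixed degree, the components are known in the plane, where they are rational \cite{BCM}, and the growth of their number is studied in \cite{CCMMM}. For low degrees in $\P^3$ and $\P^4$ see \cite{PRV,DH,GM}.

We first remove the restriction on the degree in one variable. For all $d\geq1$ we list the components of $\Bir_{(1,1,d)}$. Their number is
$$
\frac{5d^2+27d-16}{2}=8,\ 29,\ 55,\ 86,\ \dots
$$
and each of them is rational. The case $d=1$ is the theorem of \cite{BGS}, with rationality in place of unirationality. For $d\geq2$ the type no longer determines the component.

We then keep the entries multi-linear and let the dimension $n$ grow. The number of components lies between $2^{2^{n/35}}$ and $2^{n^42^n}$ for all large $n$, although there are fewer than $n^{n^2}$ possible types. Moreover, unirationality fails for all large $n$.

\subsection*{Organization of the paper}
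Notation is fixed in \S\ref{s:prelim}. In \S\ref{s:fact} we divide the birational maps of tri-degree $(1,1,d)$ into two classes and factor them through vector bundles on $\P^1$. This leads in \S\ref{s:main} to the first main result, Theorem \ref{t:main}. In \S\ref{s:syz} we construct multi-linear birational maps with a prescribed syzygy that survives every birational deformation. From this we derive in \S\ref{s:multi} the second main result, Theorem \ref{t:count}, and the failure of unirationality, Theorem \ref{t:moduli}.

\section{Preliminaries}\label{s:prelim}

\subsection{Tensor-product birational maps}
We work over $\C$. Let $X_n=(\P^1)^n$, with multi-graded coordinate ring $R$. We write $\ee_i$ for the unit multi-degrees and $\one=\sum\ee_i$. By the K\"unneth formula, $\Oc(\cc)$ has no higher cohomology if all $c_i\geq-1$, and no cohomology at all if some $c_i=-1$.

A tuple $\ff\in R_\dd^{n+1}$ without a common factor defines a map $\phi:X_n\dashrightarrow\P^n$. Its \textit{base locus} is the subscheme $\ff=0$. A \textit{syzygy} of $\ff$ of multi-degree $\cc$ is a tuple $\kappa\in R_\cc^{n+1}$ with $\kappa\cdot\ff=0$. As in \cite{BGS}, we identify $\phi$, up to $\mathrm{Aut}(\P^n)$, with the span $W$ of its entries. We denote by
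$$
\Bir_\dd\subset\mathbb G(n+1,R_\dd)
$$
the set of those $W$ for which $\phi$ is birational, and by $\Bir_{(1^n)}$ the case $\dd=\one$. The corresponding tuples form a $\mathrm{GL}_{n+1}$-bundle over $\Bir_\dd$, so components can be studied in either space.

\subsection{The type of $\phi$}\label{ss:type}
Let $\phi$ be birational. The $i$-th coordinate of $\phi^{-1}$ is given by two coprime forms of some degree $r_i$, and $(r_1,\dots,r_n)$ is the \textit{type} of $\phi$. The general member of the pencil they span is the image of a general fiber of the $i$-th projection. Hence $r_i\leq\rho\coloneqq(n-1)!\,d_1\cdots d_n$.

It follows that a dominant $\phi$ is birational if and only if none of the $n$ linear maps
\begin{equation}\label{e:jdc}
(F,G)\longmapsto x_{i0}\,F(\ff)+x_{i1}\,G(\ff)
\end{equation}
is injective on pairs of forms of degree $\rho$, where $(x_{i0}:x_{i1})$ are the coordinates of the $i$-th factor. This is a form of the Jacobian Dual Criterion \cite{BCD}. In particular $\Bir_\dd$ is locally closed.

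The type is also the multi-degree of the preimage of a general line. Suppose that $\dd=(1,1,d)$ and that the base locus is generically reduced along its one-dimensional part $C$. Intersecting two general members of $W$, as in \cite[\S2.4]{BGS}, gives
\begin{equation}\label{e:type}
(r_1,r_2,r_3)=(2d,2d,2)-\text{tri-deg}(C).
\end{equation}

\section{Factorization of birational maps of tri-degree $(1,1,d)$}\label{s:fact}

Fix $d\geq1$ and write $X_3=Q\times\P^1$. Here $Q=\P^1\times\P^1$ is the quadric in $\P(\C^2\otimes\C^2)$ defined by $q=\det$, with bilinear form $\langle\,,\rangle$. We call the surfaces $Q_c=Q\times\{c\}$ \textit{fibers}. All sheaves in this section live on the last factor. A map of tri-degree $(1,1,d)$ is
$$
\phi(x,y,z)=M(z)\,(x\otimes y),
$$
where $M$ is a $4\times4$ matrix of forms of degree $d$ in $z=(z_0:z_1)$.

\begin{lemma}\label{l:classes}
A dominant $\phi$ is birational if and only if it belongs to one of two classes:
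\begin{itemize}
\item[(I)] $M$ has rank three, its kernel is spanned by a vector $\alpha(z)\otimes\beta(z)$, and $W=\langle z_0h,z_1h,f,g\rangle$ for some $h$ of tri-degree $(1,1,d-1)$.
\item[(II)] $\det M\neq0$, and there are independent quadratic forms $q_0,q_1$ and a form $\lambda\neq0$ of degree $2d+1$ such that $q_z=z_0q_0+z_1q_1$ satisfies
\begin{equation}\label{e:pencil}
q_z(M(z)v)=\lambda(z)\,q(v).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The map $\phi$ is birational exactly when it sends the general $Q_c$ birationally onto the member with parameter $c$ of a linear pencil of surfaces. A linear map sends $Q$ birationally onto its image exactly when it is injective or is the projection from a point of $Q$. The pencil therefore consists of quadrics, which is (II), or of planes. In the latter case $(z_1,-z_0,0,0)$ is a syzygy in suitable coordinates, which is (I).
\end{proof}

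\subsection{Maps of class (I)}
Let $\Af_{a,b}$ be the set of maps of class (I) for which $\alpha,\beta:\P^1\to\P^1$ have degrees $a,b\geq0$.

\begin{proposition}\label{p:I}
The set $\Af_{a,b}$ is non-empty if and only if
\begin{equation}\label{e:ab}
a+b\leq3d-1,\qquad|a-b|\leq d.
\end{equation}
Its closure is then irreducible and rational, of dimension $9d-1-a-b$. Its general member has type $(2d-a,2d-b,1)$.
\end{proposition}

\begin{proof}
The bi-linear forms vanishing at $(\alpha(z),\beta(z))$ form a bundle $\Fc$ of rank three and degree $-a-b$, with presentation
$$
0\to\Oc(-a-b)\xrightarrow{(\beta,-\alpha)}\Oc(-a)^2\oplus\Oc(-b)^2\to\Fc\to0 .
$$
It has the quotients $\Oc(b-a)$ and $\Oc(a-b)$. Their kernels consist of the forms vanishing on one or the other line of $Q$ through the point. A member of $\Af_{a,b}$ is given by $\alpha,\beta$ and sections $h\in H^0(\Fc(d-1))$ and $f,g\in H^0(\Fc(d))$ with $h\wedge f\wedge g\neq0$ and no common zero.

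If such sections exist, then $\Oc(3d-1-a-b)$ has a non-zero section. Moreover $\Fc(d)$ is generically generated by sections, hence globally generated, and so are its quotients. This gives \eqref{e:ab}. Conversely, suppose that $a+b\leq 3d-1$ and that $\Fc(d)$ is globally generated, i.e.\ $H^1(\Fc(d-1))=0$. Then
$$
h^0(\Fc(d-1))=3d-a-b>0,\qquad h^0(\Fc(d))=3d+3-a-b,
$$
and general $h,f,g$ are as required.

We check that \eqref{e:ab} implies $H^1(\Fc(d-1))=0$ for general $\alpha,\beta$. By Serre duality, we need the injectivity of
$$
(\beta_0,\beta_1,\alpha_0,\alpha_1):H^0(\Oc(a-d-1))^2\oplus H^0(\Oc(b-d-1))^2\to H^0(\Oc(a+b-d-1)).
$$
This is an open condition on four arbitrary forms, so we may take monomials. The four images are then spanned by intervals of consecutive monomials, which can be placed anywhere. By \eqref{e:ab} the dimension of the source is at most that of the target, so the intervals can be chosen disjoint.

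The space $W$ determines, and is determined by, the point $(\alpha,\beta)\in\P^{2a+1}\times\P^{2b+1}$, the line $\C h$, and the plane $W/\langle z_0h,z_1h\rangle$. These data vary in an open subset of a tower of Grassmann bundles, which is rational of dimension
$$
(2a+2b+2)+(3d-1-a-b)+2(3d-1-a-b)=9d-1-a-b .
$$
Finally, general $f,g$ are independent at every point and have no common zero in either of the two quotients. So they have no common component on any fiber. The only base curve is then the graph of $(\alpha,\beta)$, and \eqref{e:type} gives the type.
\end{proof}

\subsection{Maps of class (II)}
Regard $M$ as an inclusion $\Oc^2\otimes\Oc^2\subset\Tc=\Oc(d)^4$, of colength $4d$, and let $D$ be the divisor of $\lambda$. Then $W=H^0(\Tc^\vee(d))$, and \eqref{e:pencil} says that $q(\Tc)\subset\Oc(D)$.

Conversely, take a bundle $\Tc\supset\Oc^2\otimes\Oc^2$ of colength $4d$ and a divisor $D$ of degree $2d+1$ with $q(\Tc)\subset\Oc(D)$. They define a map of class (II) provided that $\Tc\cong\Oc(d)^4$, and that neither the inclusion nor $q:\Tc\to\Oc(D)$ vanishes at any point. These conditions are open in families.

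Let $t$ be a local parameter at $c\in\P^1$ and $l=\ord_cD$. In a suitable local basis $e_1,\dots,e_4$ of $\Oc^2\otimes\Oc^2$, the bundle $\Tc$ is generated by the $t^{-n_i}e_i$, with $n_1\geq\dots\geq n_4\geq0$. The condition on $q$ reads
\begin{equation}\label{e:ord}
\ord\langle e_i,e_j\rangle\geq n_i+n_j-l ,
\end{equation}
and the members $f$ of $W$ are subject to $\ord f(e_i)\geq n_i$. We call $\varepsilon_c=2l-\sum n_i$ the \textit{defect} at $c$. Taking discriminants in \eqref{e:pencil} gives $2\varepsilon_c=\ord_c\det q_z$. Hence
\begin{equation}\label{e:defect}
\varepsilon_c\geq0,\qquad\textstyle\sum_c\varepsilon_c=2 .
\end{equation}

\begin{setup}\label{set:cond}
We single out four conditions on $f$, each located in one fiber and each with $n_4=0$.
\begin{center}
\begin{tabular}{c|l|c|c|c}
\hline
&Condition&$(l;n_1,n_2,n_3)$&Defect&Parameters\\
\hline\hline
L&vanishing on a line&$(1;1,1,0)$&0&2\\
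P&vanishing at a point&$(1;1,0,0)$&1&3\\
T&contact with a plane at a point&$(2;2,1,0)$&1&5\\
C&vanishing on a smooth conic&$(2;1,1,1)$&1&4\\
\hline
\end{tabular}
\end{center}
Condition T means that $f(p)=0$ and that $df$ vanishes on a given plane of $T_pX_3$. This plane is required to contain neither direction of the two lines of the fiber through $p$. It is spanned by the tangent vectors that $e_1$ modulo $t^2$ and $e_2(0)$ define.

In each row, \eqref{e:ord} with the listed exponents amounts to the listed condition, provided in cases T and C that $\ker M(c)=\langle e_i(0):n_i>0\rangle$ contains no isotropic plane.

Choose an unordered pair $U,V\in\{\mathrm P,\mathrm T,\mathrm C\}$, possibly with $U=V$, and integers $i,j\geq0$ such that
\begin{equation}\label{e:ij}
i+j+l(U)+l(V)=2d+1 .
\end{equation}
In distinct fibers, impose $i$ lines of tri-degree $(1,0,0)$, $j$ lines of tri-degree $(0,1,0)$, one condition $U$ and one condition $V$. Let $\Bf^{UV}_{i,j}$ be the set of maps of class (II) so obtained, and let $\gamma$ be the number of letters C among $U,V$.
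\end{setup}

\begin{proposition}\label{p:II}
The set $\Bf^{UV}_{i,j}$ is non-empty. Its closure is irreducible and rational, of dimension $4d+4-\gamma$. Its members have type $(2d-i-\gamma,2d-j-\gamma,2)$.
\end{proposition}

\begin{proof}
The conditions define a pair $(\Tc,D)$ as above. The inclusion vanishes nowhere because $n_4=0$, and $q$ vanishes nowhere because the defects are at most one. It remains to see that $\Tc\cong\Oc(d)^4$ for general conditions. This means that no non-zero form $f=\sum f_{\mu\nu}(z)x_\mu y_\nu$ of tri-degree $(1,1,d-1)$ satisfies them, and we may specialize the conditions to prove it.

Two disjoint lines placed in one fiber force $f$ to vanish on that fiber, which lowers $d$ by one. So we may assume $i,j\leq1$. If $UV=\mathrm{PT}$ and $i=j=0$, then $f$ does not depend on $z$. A general condition T makes it singular at a given point of $Q$, and a general P then forces $f=0$.

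In the other cases we take for the $e_i$ the monomial basis. Each condition then prescribes orders of vanishing for the $f_{\mu\nu}$, which we record in a $2\times2$ matrix. A line gives a row or a column of ones, P gives a single one, T gives a $2$ next to a $1$, and C gives three ones. It suffices to make all entries of the sum equal to $d$. Up to exchanging $x$ and $y$, this is done as follows.
\begin{itemize}
\item For $d=1$, use $\sm0011+\sm1000+\sm0100$ for PP and $\sm1000+\sm0111$ for PC.
\item For $d=2$ with the two lines $\sm0011$ and $\sm0101$, use $\sm0010+\sm2100$ for PT and $\sm1000+\sm1110$ for PC.
\item For $d=2$ with the line $\sm0011$, use $\sm2010+\sm0201$ for TT, $\sm2100+\sm0111$ for TC, and $\sm1110+\sm1101$ for CC.
\end{itemize}

Since $W$ determines $\Tc$, it determines the conditions. So the family is birational to a product of symmetric powers of rational varieties, and such powers are rational \cite{Mat}. The dimension follows from the last column of the table and \eqref{e:ij}. The type follows from \eqref{e:type}.
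\end{proof}

\begin{proposition}\label{p:dense}
Every map of class (II) lies in the closure of some $\Bf^{UV}_{i,j}$.
\end{proposition}

\begin{proof}
Choose rank two bundles $\mathcal A,\mathcal B\supset\Oc^2$ that are maximal subject to $\Lc\coloneqq\mathcal A\otimes\mathcal B\subset\Tc$. This factors $M$ as
$$
\Oc^2\otimes\Oc^2\longrightarrow\mathcal A\otimes\mathcal B\longrightarrow\Tc .
$$
The kernel of $\Lc_c\to\Tc_c$ contains no isotropic plane. Indeed, such a plane is $\alpha\otimes\mathcal B_c$ or $\mathcal A_c\otimes\beta$, and we could add $t^{-1}\alpha$ to $\mathcal A$ or $t^{-1}\beta$ to $\mathcal B$.

The form $q$ is non-degenerate on $\Lc$, with values in $\det\mathcal A\otimes\det\mathcal B=\Oc(D')$ for some $D'\leq D$. We now take $e_i$, $n_i$ and $l$ relative to $\Lc$ and $D-D'$, over the ring of convergent power series. This preserves \eqref{e:ord} and the defects.

As the kernel contains no isotropic plane, we have $n_4=0$ and $2n_2\leq l$. Let $\Nc$ be the span of the $e_i$ with $n_i\geq n_3$. The form is non-degenerate on $\Nc$ modulo $t$: either $\Nc=\Lc$, or $\Nc$ reduces to the kernel, and a degenerate hyperplane contains isotropic planes. So $\langle e_1,e_j\rangle$ is a unit for some $j$ with $n_j\geq n_3$, and \eqref{e:ord} gives $n_1+n_3\leq l$. Thus
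$$
\varepsilon_c=(l-n_1-n_3)+(l-n_2),\qquad l-n_1-n_3\geq0,\qquad l-n_2\geq l/2 .
$$

Suppose that $n_1+n_3<l$. By \eqref{e:defect}, $(l;n_1,n_2,n_3)$ is $(1;0,0,0)$ or $(2;1,1,0)$. The first is excluded, as it makes $q_z$ vanish at $c$. In the second, $\Tc=\Lc+t^{-1}\Pi$ for a plane $\Pi\subset\Lc_c$, and \eqref{e:ord} holds for every $\Pi$. After moving $\Pi$ slightly we may take $q(e_1)=q(e_2)=0$. Replacing $t^{-1}e_2$ by $(t-s)^{-1}e_2$, for small $s$, then deforms $\Tc$ to two conditions P.

Suppose now that $n_1+n_3=l$. Then
\begin{equation}\label{e:split}
(l;n_1,n_2,n_3)=(l-2n_2)\,(1;1,0,0)+(n_2-n_3)\,(2;2,1,0)+n_3\,(2;1,1,1),
\end{equation}
and the three coefficients are non-negative with sum $\varepsilon_c$. If $\varepsilon_c=0$, then $\Tc=\Lc$ at $c$. If $\varepsilon_c=1$, we have one of P, T, C.

Let $\varepsilon_c=2$. By \eqref{e:ord}, $\ord q(e_1)\geq n_1-n_3$ and $\ord\langle e_1,e_2\rangle\geq n_2-n_3$. When $n_i>n_3$, adding an element of $t^{n_i-n_3}\Nc$ to $e_i$ does not change $\Tc$. Since $\langle e_1,\cdot\rangle$ is surjective on $\Nc$, Hensel's lemma lets us assume $q(e_1)=0$ if $n_1>n_3$. We can then also assume $\langle e_1,e_2\rangle=0$ if $n_2>n_3$. Write \eqref{e:split} as a sum $(l';n')+(l'';n'')$ of two rows of the table, and deform $\Tc$ and $D-D'$ near $c$ to
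$$
\big\langle\,t^{-n'_i}(t-s)^{-n''_i}e_i\,\big\rangle,\qquad l'\,[0]+l''\,[s].
$$
Now \eqref{e:ord} constrains $q(e_1)$ only for P and T, which occur only if $n_1>n_3$. It constrains $\langle e_1,e_2\rangle$ only for T, which occurs only if $n_2>n_3$. It imposes nothing else. So for small $s\neq0$ we obtain two conditions among P, T, C.

We have deformed $\Lc\subset\Tc$ so that it is given by two such conditions in distinct fibers. Finally, deform the inclusions $\Oc^2\to\mathcal A$ and $\Oc^2\to\mathcal B$ to general ones. This preserves the form of \eqref{e:pencil}. As $\mathcal A$ and $\mathcal B$ are globally generated, the two determinants acquire simple zeros at distinct new points, and each zero contributes a condition L.
\end{proof}

\section{The algebraic set of birational maps of tri-degree $(1,1,d)$}\label{s:main}

\begin{theorem}\label{t:main}
For every $d\geq1$, the algebraic set $\Bir_{(1,1,d)}$ has exactly $(5d^2+27d-16)/2$ irreducible components, and all of them are rational. They are the closures of the following families, where all indices are non-negative.
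\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
\hline
Family&Indices&Number&Dimension&General type\\
\hline\hline
$\Af_{a,b}$&$a+b<3d,\ |a-b|\leq d$&$(5d^2+3d)/2$&$9d-1-a-b$&$(2d-a,2d-b,1)$\\
$\Bf^{\rm PP}_{i,j}$&$i+j=2d-1$&$2d$&$4d+4$&$(j+1,i+1,2)$\\
$\Bf^{\rm PT}_{i,j}$&$i+j=2d-2$&$2d-1$&$4d+4$&$(j+2,i+2,2)$\\
$\Bf^{\rm PC}_{i,j}$&$i+j=2d-2$&$2d-1$&$4d+3$&$(j+1,i+1,2)$\\
$\Bf^{\rm TT}_{i,j}$&$i+j=2d-3$&$2d-2$&$4d+4$&$(j+3,i+3,2)$\\
$\Bf^{\rm TC}_{i,j}$&$i+j=2d-3$&$2d-2$&$4d+3$&$(j+2,i+2,2)$\\
$\Bf^{\rm CC}_{i,j}$&$i+j=2d-3$&$2d-2$&$4d+2$&$(j+1,i+1,2)$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
By Lemma \ref{l:classes} and Propositions \ref{p:I}, \ref{p:II} and \ref{p:dense}, the closures cover $\Bir_{(1,1,d)}$ and have the stated properties. They are distinct, because the families are constructible and disjoint. There are $3d(3d+1)/2$ pairs with $a+b<3d$, and $2d^2$ of them have $|a-b|>d$. This gives the first number in the table, and the others add up to $12d-8$. It remains to show that no family lies in the closure of another.

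Maps of class (II) are not limits of maps of class (I), because $\det M\neq0$. In the other direction, $\dim\Af_{a,b}\geq6d\geq4d+4$ if $d\geq2$, so $\Af_{a,b}$ is not in the closure of a family of class (II). If $d=1$, the table has eight families and $\Bir_{(1,1,1)}$ has eight components by \cite[Theorem 4.1]{BGS}.

Suppose that $\Af_{a,b}$ lies in the closure of $\Af_{a',b'}$. The relation $M(\alpha\otimes\beta)=0$ passes to the limit, so $a\leq a'$ and $b\leq b'$. Comparing dimensions gives equality.

Suppose finally that a family $\Bf$ with $\gamma$ conics lies in the closure of a family $\Bf'$ with $\gamma'$ conics. Let $Q_c$ carry a condition C of some $W\in\Bf$. The solution $(q_z,\lambda)$ of \eqref{e:pencil} is unique up to a scalar, so it varies continuously with $M$. Hence a nearby $W'\in\Bf'$ has $\sum l=2$ and total defect one near $c$. Its conditions there are C, or T, or L and P. Near $Q_c$ the base locus of $W$ is a smooth conic, which contains no line and has no tangent space of dimension two. By semicontinuity only C is possible. So $\gamma'\geq\gamma$, whence $\dim\Bf'\leq\dim\Bf$ and $\Bf=\Bf'$.
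\end{proof}

\begin{corollary}
The dimension of $\Bir_{(1,1,d)}$ is $9d-1$. The general type determines the component if and only if $d=1$. For $d\geq2$, every component contains infinitely many orbits of $\mathrm{PGL}_2^3$.
\end{corollary}

\begin{proof}
The families $\Bf^{\rm TC}_{i,j}$ and $\Bf^{\rm PP}_{i+1,j+1}$ have the same type, and there are no other coincidences. For $d\geq2$ all dimensions exceed $9=\dim\mathrm{PGL}_2^3$.
\end{proof}

\section{Syzygies of multi-linear birational maps}\label{s:syz}

To tell components of $\Bir_{(1^n)}$ apart we must control all birational deformations of a map, including those in which the type might change. An \textit{arc} $\ff_t$ is a family of tuples defining birational maps, parametrized by a smooth pointed algebraic curve with local parameter $t$. We also regard it as a tuple with coefficients in $\Lambda=\C[[t]]$.

\subsection{Persistence of base points}
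Let $B$ be an irreducible component, of codimension $c$, of the base locus of $\ff$. Assume that the base locus is smooth on a dense open subset $B^\circ\subset B$. For $p\in B^\circ$, the image of the differential of $\ff$ at $p$ defines a subspace $\Pi_p\cong\P^{c-1}$ of $\P^n$. Let $E$ be the closure of the union of the $\Pi_p$. We call $B$ \textit{persistent} if $E$ is a hypersurface and the general $\Pi_p$ is a maximal linear subspace of $E$.

\begin{lemma}\label{l:persist}
If $B$ is persistent and $\ff_t$ is an arc with $\ff_0=\ff$, then every $p\in B^\circ$ extends to a holomorphic family of points $p_t$ with $\ff_t(p_t)=0$.
\end{lemma}

\begin{proof}
Take local coordinates $(u,v,t)$ at $(p,0)$, where $u$ consists of $c$ entries of $\ff_t$. Write $\ff_t=J(u,v,t)\,u+h(v,t)$. We claim that $h=0$, which proves the lemma. Otherwise $h=t^eh_0(v)+\cdots$ with $e\geq1$ and $h_0\neq0$. The $c$ chosen entries of $h_0$ vanish, so $h_0(v)$ is not in the image of $J(0,v,0)$ unless it is zero. Consider the map
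$$
\Psi(v,(\xi:\xi_0))=[\,J(0,v,0)\,\xi+\xi_0\,h_0(v)\,]\in\P^n
$$
on the connected $n$-dimensional manifold $\{h_0\neq0\}\times\P^c$. Its restriction to $\xi_0=0$ maps to $E$, with generic rank $n-1$. If $\Psi$ had rank less than $n$ everywhere, the constant rank theorem and analytic continuation would place its whole image in $E$. This contradicts maximality. So $\Psi$ has rank $n$ at some point with $\xi_0=1$.

After the substitution $u=t^e\xi$, the maps $\phi_t$ converge to $\Psi(v,(\xi:1))$. Hence each point $P$ of some open subset of $\P^n$ has, for small $t\neq0$, a preimage that tends to $B$ and at which $\phi_t$ is a local isomorphism. A general such $P$ has a second preimage of this kind near $\phi_0^{-1}(P)\notin B$. This is impossible, since $\phi_t$ is birational.
\end{proof}

\begin{lemma}\label{l:immersion}
Let $c=2$. If the projection $\{(p,P):p\in B^\circ,\ P\in\Pi_p\}\to\P^n$ is an immersion along one of the lines $\Pi_p$, then $B$ is persistent.
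\end{lemma}

\begin{proof}
The same holds along the general line $\Pi$, and $E$ is a hypersurface. The differential embeds $\Oc_\Pi^{n-2}$ as a subbundle of $N_{\Pi/\P^n}=\Oc_\Pi(1)^{n-1}$. A plane in $E$ containing $\Pi$ would give a subsheaf $\Oc_\Pi(1)$ of this trivial bundle.
\end{proof}

\subsection{Birational maps with a prescribed syzygy}

\begin{setup}\label{set:g}
Let $\mathbf g=(g_1,\dots,g_r)$ be independent forms of multi-degree $\dd$ on $X_a$, without a common factor, and let $\Sc=\ker(\mathbf g:\Oc^r\to\Oc(\dd))$. Assume that $\Sc(\one)$ is globally generated outside a subset of codimension at least two. Fix $n\geq10a+2r+10$, and set $k=2a+3$ and $m=n-k$. Write
$$
X_n=S\times X_m,\qquad S=X_{a+2}\times X_a\times\P^1=X_k,
$$
with coordinates $z_1,\dots,z_{a+2}$ on the first block of $S$ and $w=(w_0:w_1)$ on the last. Define multi-degrees on $S$ by
$$
\delta_1=\ee_1,\qquad\delta_i=\ee_1+\ee_i\quad(1<i<k),\qquad\delta_k=(0,\dd,1).
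$$
Let $H_i=H^0(\Oc(\delta_i))$ for $i<k$, and $H_k=\langle w_0\mathbf g,w_1\mathbf g\rangle$. Identify $\C^{n+1}=H_1\oplus\dots\oplus H_k\oplus\C^N$. The bound on $n$ says that $N\geq k+2$. Let $\kappa_i:\Oc_S^{n+1}\to\Oc(\delta_i)$ be the evaluation map of the summand $H_i$, and put $\Kc=\bigcap\ker\kappa_i$, a sheaf of rank $m+1$.

For a row $\kappa$ of multi-degree $\delta_k$, let $\bar\kappa$ be the tuple of forms on $X_a$ obtained by setting $w=(1:0)$. Up to order, $\bar\kappa_k=(\mathbf g,0,\dots,0)$.
\end{setup}

The sheaf $\Kc$ is generated by $\Oc^N$, by two copies of $\Sc$, and by Koszul relations between the two coordinates of a factor $\P^1$. So $\Kc(\one)$ is globally generated outside a closed set $\Theta$ of codimension at least two. We enlarge $\Theta$ to contain $\{\mathbf g=0\}$. Let $M$ be an $(n+1)\times(m+1)$ matrix whose columns are general sections of $\Kc(\one)$. Let $D\subset S$ be the divisor of the determinant of $M:\Oc^{m+1}\to\Kc(\one)$.

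\begin{lemma}\label{l:M}
The following hold.
\begin{enumerate}
\item The map $\psi:S\times\P^m\dashrightarrow\P^n$ given by $(s,q)\mapsto M(s)q$ is birational.
\item The divisor $D$ is integral and has positive degree in every variable.
\item Set $w=(1:0)$ and expand the columns of $M$ in the variables $z$. The coefficients span the space of multi-linear syzygies of $\bar\kappa_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\sigma\in\C^{n+1}$, the component $\sigma_i\in H_i$ is linear in the $i$-th variable and does not involve the later ones. Let $\Omega$ be the open set of those $\sigma$ for which the equations $\sigma_i=0$ determine the variables one after another, and call the solution $\zeta(\sigma)$. The inverse of $\psi$ is $s=\zeta(\sigma)$, $q=M(s)^{-1}\sigma$.

(2) Expand the determinant along a row belonging to $\C^N$. Its entries are general multi-linear forms. The cofactors have no common factor, because a general map from $\Oc^{m+1}$ to a globally generated bundle of rank $m$ drops rank in codimension two. Bertini's theorem now applies.

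(3) Consider the sections of $\Kc(\one-\ee_2-\dots-\ee_{a+2})$. Their coefficients in $z_1$, at $w=(1:0)$, span the space in question. Indeed, the Koszul relations in $z_1$ give arbitrary entries in $H_1,\dots,H_{k-1}$, those in $w$ give arbitrary entries in $\langle w_1\mathbf g\rangle$, and $\Sc$ and $\Oc^N$ give the rest. At most $(n+1)2^a\leq(m+1)2^{a+1}$ of these sections are needed. We can use them as the coefficients of the monomials in $z_2,\dots,z_{a+2}$ in the $m+1$ columns. So (3) holds for one $M$, and hence for a general one.
\end{proof}

To pass from $\P^m$ to $X_m$ we use the analogue of the determinantal maps of type $(1,1,1)$ in \cite[\S6.1]{BGS}. Let $A$ be a general $m\times(m+1)$ matrix on $X_m$ whose $i$-th row has multi-degree $\ee_i$, and let $\uu=\uu(A)$ be its column of signed maximal minors. It defines a birational map $X_m\dashrightarrow\P^m$, inverted by solving $A(y)q=0$ for $y$. By Bertini's theorem and the Hilbert--Burch theorem \cite[\S20.4]{Eis}, its base locus $B$ is reduced and Cohen--Macaulay of codimension two, with resolution
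$$
0\to\textstyle\bigoplus_i\Oc(-\ee_i)\to\Oc^{m+1}\xrightarrow{\ \uu\ }I_B(\one)\to0 .
$$
Therefore
\begin{equation}\label{e:HB}
H^0(I_B(\one))=\langle\uu\rangle,\qquad H^0(I_B(\one+\ee_i))=R_{\ee_i}\langle\uu\rangle,\qquad H^1(I_B(\one))=0 .
\end{equation}
The tuple $\ff=M\uu$ defines a multi-linear birational map $X_n\dashrightarrow\P^n$.

Replacing $A$ by a general translate under $\mathrm{GL}_{m+1}$, we may assume the following for general $s\in D$. The point $[\ker M(s)]$ lies in the open set where $\uu^{-1}$ is an isomorphism, and outside the closure of the union of the lines $\ell_y=\P(\ker A(y))$, for $y$ general in $B$. Let $B_D$ be the closure of the set of points $(s,\uu^{-1}[\ker M(s)])$.

\begin{lemma}\label{l:both}
The variety $B_D$ and the components of $S\times B$ are persistent components of the base locus of $\ff$.
\end{lemma}

\begin{proof}
\textit{The component $B_D$.} Near a general $s\in D$, the map $M:\Oc^{m+1}\to\Kc(\one)$ is $\mathrm{diag}(1,\dots,1,\Delta)$ in suitable bases, where $\Delta$ is an equation of $D$. So the base locus is generically smooth along $B_D$, we have $\Pi_p=\P(\Kc_s)$, and the cone $\hat E$ over $E$ is the closure of $\zeta^{-1}(D)$.

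Suppose that $\hat E$ contains $\Kc_s+\C\sigma'$ with $\sigma'_i(s)\neq0$ for some $i$. The cone $\hat E$ is closed and invariant under rescaling each $H_j$. Hence it contains every $\sigma$ with $\sigma_j(s)=0$ for all $j\neq i$. Let $s'$ be a general point of the $i$-th coordinate line through $s$. For each $j$, choose $\sigma_j\in H_j$ as the product of the linear form in the $j$-th variable that vanishes at $s'$ and a form that does not vanish at $s'$. Then $\sigma\in\hat E\cap\Omega$ and $\zeta(\sigma)=s'$, so $s'\in D$. Thus $D$ contains a coordinate line through its general point, against Lemma \ref{l:M}(2).

\textit{The components of $S\times B$.} Here $\Pi_{(s,y)}=M(s)\ell_y$, and we apply Lemma \ref{l:immersion}. Center affine coordinates at a general point $y$ of a component of $B$, and write the rows of $A$ as $\alpha_i+y_i\beta_i$. The pairs $(A,y)$ with $\operatorname{rank}A(y)<m$ form an irreducible variety. So, by generality, there is a single relation $\sum c_i\alpha_i=0$, all $c_i$ are non-zero, and the $\beta_i$ vanish at distinct points of $\ell_y$.

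A tangent vector $(\dot y,0)$ to $\{(y,q):y\in B,\ q\in\ell_y\}$ satisfies $\dot y_i\beta_i(q)=0$ for all $i$, and $\sum c_i\dot y_i\beta_i|_{\ell_y}=0$. The first equations leave at most one non-zero $\dot y_i$, and the last one kills it. So this variety is immersed in $\P^m$ along $\ell_y$. We denote its tangent hyperplanes by $T_q\supset\ell_y$.

Fix a general $s$. Let $(\dot s,\dot q)$ be a non-zero vector in the kernel of $d\psi$ at $(s,q)$, and put $\sigma=M(s)q$. Then $\dot s\neq0$, and differentiating $\kappa_iM=0$ shows that $d\sigma_i(\dot s)=0$ for all $i$. The Jacobian matrix of the $\sigma_i$ at $s$ is triangular, and its diagonal entries are independent linear forms in $q$. Hence, outside a set of codimension two in $\P^m$, the kernel of $d\psi$ is non-zero only along $k$ hyperplanes, where it has dimension at most one.

If $\dot q=0$, then the last $N$ entries of $Mq$ and their first derivatives at $s$ form an $N\times(k+1)$ matrix of rank at most $k$. Its entries are general linear forms in $q$, so this happens only in codimension $N-k\geq2$.

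Now $\mathrm{GL}_{m+1}$ acts transitively on flags consisting of a point, a line and a hyperplane. After a general translation, $\ell_y$ therefore avoids both sets of codimension two, and $\dot q\notin T_q$ at its intersections with the $k$ hyperplanes. So $(s,y,q)\mapsto M(s)q$ is an immersion along $\ell_y$.
\end{proof}

\subsection{Deformations of $\ff$}

\begin{proposition}\label{p:lift}
Let $\ff_t$ be any arc of multi-linear tuples with $\ff_0=\ff$. Its syzygies of multi-degree $(\delta_k,0)$ form a free $\Lambda$-module of rank one, with a generator $\kappa_t$ that reduces to $\kappa_k$ modulo $t$. Moreover, every multi-linear syzygy of $\bar\kappa_k$ lifts to a syzygy of $\bar\kappa_t$.
\end{proposition}

\begin{proof}
\textit{Step 1: $\ff_t=M_t\,\uu(A_t)$ for some deformations $M_t,A_t$ over $\Lambda$.} Write $\uu_t=\uu(A_t)$, and suppose inductively that $\ff_t\equiv M_t\uu_t+t^e\eta$ modulo $t^{e+1}$, with $e\geq1$. By Lemmas \ref{l:persist} and \ref{l:both}, a general point $p=(s,y)$ of any component of $S\times B$ extends to a zero $p_t$ of $\ff_t$. As $M(s)$ is injective, $\uu_t(p_t)\equiv-t^e\nu$ for a vector $\nu$ with $M(s)\nu=\eta(p)$. The identity $A_t\uu_t=0$ gives $A(y)\nu=0$.

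So $\nu=M^{-1}\eta$ is a section of $\Oc_{S\times B}(0,\one)^{m+1}$ over the complement of $D\cup\Theta$. It has no pole along $D\times B$, since the leading coefficient would lie in $\ker M(s)\cap\ker A(y)=0$. As $S\times B$ is Cohen--Macaulay, $\nu$ is regular everywhere. It is then independent of $s$.

By \eqref{e:HB}, $\nu$ extends to a multi-linear column $\tilde\nu$ on $X_m$, and $A\tilde\nu=-\dot A\uu$ for a matrix $\dot A$ of the same shape as $A$. The derivative $\dot\uu$ of $\uu(A)$ in the direction $\dot A$ satisfies the same equation, so $\tilde\nu-\dot\uu\in\C\uu$. Hence $\eta-M\dot\uu$ vanishes on $S\times B$, and by \eqref{e:HB} it equals $\dot M\uu$ for some multi-linear $\dot M$. Adding $t^e\dot A$ to $A_t$ and $t^e\dot M$ to $M_t$ completes the induction.

\textit{Step 2: for $i<k$, the row $\kappa_i$ lifts to a row $\kappa_{i,t}$ with $\kappa_{i,t}M_t=0$.} Suppose that $\kappa_{i,t}M_t\equiv t^e\eta$ modulo $t^{e+1}$. Multiply by $\uu_t$ and evaluate at a zero of $\ff_t$ through a general point of $B_D$. This shows that $\eta(s)$ vanishes on $\ker M(s)$ for general $s\in D$. So $\eta M^{-1}:\Kc\to\Oc(\delta_i)$ is regular in codimension one, and hence everywhere.

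The quotient $\mathcal E=\Oc^{n+1}/\Kc$ is the direct sum of the $\Oc(\delta_j)$, $j<k$, and a sheaf of the form $\mathcal I\boxtimes\Oc_{\P^1}(1)$. The K\"unneth formula gives $\mathrm{Ext}^1(\mathcal E,\Oc(\delta_i))=0$. So $\eta M^{-1}$ extends to a row $\dot\kappa$, and we replace $\kappa_{i,t}$ by $\kappa_{i,t}-t^e\dot\kappa$.

\textit{Step 3: the last row.} The rows of Step 2 define a surjection on $S_\Lambda$. Its kernel is a bundle $\Nc$ of rank $m+2$, and $M_t$ maps into $\Nc(\one)$. The maximal minors of this map define a homomorphism
$$
\mu:\Nc\to\det\Nc\otimes\Oc((m+1)\one)=\Oc(\delta_k)\otimes\Oc(D),\qquad\mu M_t=0 .
$$
By persistence of $B_D$, the zero locus of $\mu$ has a $\Lambda$-point through the general point of $D$. So the closure of its generic fiber, which is flat over $\Lambda$, contains a prime divisor $D_t$. The special fiber of $D_t$ is a non-zero divisor contained in the zero scheme of $\mu|_{t=0}$. It equals $D$, because $D$ is integral.

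Dividing $\mu$ by an equation of $D_t$ gives a non-zero map $\Nc\to\Oc(\delta_k)$. It extends to a row $\kappa_t$ with $\kappa_tM_t=0$, since $H^1(\Oc(\delta_k-\delta_i))=0$ for $i<k$.

A syzygy of $\ff$ of multi-degree $(\delta_k,0)$ annihilates $M$, so it lies in $\mathrm{Hom}(\mathcal E,\Oc(\delta_k))=\C\kappa_k$. This proves the first assertion. Finally, $\kappa_t$ does not involve $z$. So the coefficients in $z$ of the columns of $M_t$, at $w=(1:0)$, are syzygies of $\bar\kappa_t$. Lemma \ref{l:M}(3) gives the second assertion.
\end{proof}

\section{The algebraic set of multi-linear birational maps}\label{s:multi}

Let $\mathcal Z$ be an irreducible component of $\Bir_{(1^n)}$ containing the map $\ff$ of \S\ref{s:syz}. There are arcs through $\ff$ that meet any given dense open subset of $\mathcal Z$. By Proposition \ref{p:lift}, the general member of $\mathcal Z$ therefore has a unique syzygy $\kappa$ of multi-degree $(\delta_k,0)$, up to a scalar. We use the ideal generated by $\bar\kappa$ to study $\mathcal Z$.

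\subsection{The number of components}

\begin{theorem}\label{t:count}
Let $c(n)$ be the number of irreducible components of $\Bir_{(1^n)}$. For all large $n$,
$$
2^{2^{n/35}}\leq c(n)\leq2^{n^42^n}.
$$
More precisely, $c(n)\geq2^{2^b-2}-1$ whenever $b\geq2$ and $n\geq34b+12$.
\end{theorem}

\begin{proof}
\textit{The upper bound.} The maximal minors of \eqref{e:jdc} have degree $2\rho\binom{\rho+n}{n}\leq n^{n^2}$ in the $(n+1)2^n$ coefficients of $\ff$. Their zero set is cut out by $(n+1)2^n+1$ general linear combinations of them, and the birational tuples are open in it. The number of components of an intersection of hypersurfaces is at most the product of their degrees \cite[Example 12.3.1]{Ful}. The bound follows.

\textit{The forms.} Let $a=3b$. Give $X_a$ the coordinates $(v_{j,0}:v_{j,1})$, $(x_{j,0}:\bar x_{j,0})$ and $(x_{j,1}:\bar x_{j,1})$, for $1\leq j\leq b$. For $\epsilon\in\{0,1\}^b$ put
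$$
v^\epsilon=\prod_jv_{j,\epsilon_j},\qquad x^\epsilon=\prod_jx_{j,\epsilon_j},\qquad\cc_\epsilon=\deg(x^\epsilon v^\epsilon).
$$
Let $\Sigma$ be any of the $2^{2^b-2}-1$ proper subsets of $\{0,1\}^b$ that contain $(0,\dots,0)$ and $(1,\dots,1)$. Consider the following $r=2b+1$ forms $p_\alpha$:
$$
p_0=\sum_{\epsilon\notin\Sigma}v^\epsilon,\qquad p_{j,0}=x_{j,0}\,v_{j,1},\qquad p_{j,1}=x_{j,1}\,v_{j,0}.
$$
Look at the relations $\sum n_\alpha p_\alpha=0$ whose terms have multi-degree $\cc_\epsilon$. They involve only $p_0$ and the $p_{j,\epsilon_j}$, and $n_0$ does not depend on $v$. If $\epsilon\notin\Sigma$, setting all $v_{j,1-\epsilon_j}=0$ shows that $n_0=0$. If $\epsilon\in\Sigma$, every monomial of $x^\epsilon p_0$ is divisible by some $p_{j,\epsilon_j}$, so there is a relation with $n_0=x^\epsilon$. The relations with $n_0=0$ do not depend on $\Sigma$. Hence the dimensions of these $2^b$ spaces of relations determine $\Sigma$.

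To equalize degrees, take general forms $q_\alpha$ with $\deg q_\alpha=\deg p_\alpha$, and put
$$
G=\prod_\alpha q_\alpha,\qquad g_\alpha=G\,p_\alpha/q_\alpha,\qquad\dd=\deg G .
$$
In any local relation $\sum m_\alpha g_\alpha=0$, the form $q_\alpha$ divides $m_\alpha$. So the substitution $m_\alpha=q_\alpha n_\alpha$ identifies $\Sc$ with the kernel of $\bigoplus\Oc(-\deg p_\alpha)\to\Oc$. In particular, the numbers of independent syzygies of $\mathbf g$ in the multi-degrees $\cc_\epsilon$ determine $\Sigma$.

The $g_\alpha$ are independent and have no common factor. We check the remaining hypothesis of Setup \ref{set:g} at the general point of a prime divisor. At most one $p_{j,i}$ vanishes there. So the Koszul relations between $p_{j,i}$ and $p_{j',i'}$ with $j\neq j'$ have rank $2b-1$ at this point. One of $x^{(0,\dots,0)}$ and $x^{(1,\dots,1)}$ does not vanish there, and the corresponding relation raises the rank to $2b=r-1$. All these relations have multi-degree at most $\one$, as required. Since $10a+2r+10=34b+12$, we obtain a multi-linear birational map $\ff_\Sigma$ in dimension $n$.

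\textit{Lower multi-degrees.} Let $R$ now denote the coordinate ring of $X_a$. Fix $\epsilon$ and put $\bar x=\prod_j\bar x_{j,1-\epsilon_j}$, a form of multi-degree $\one-\cc_\epsilon$. We claim that
\begin{equation}\label{e:inj}
\bar x:(R/(\mathbf g))_{\dd+\cc_\epsilon}\to(R/(\mathbf g))_{\dd+\one}\quad\text{is injective.}
\end{equation}
Suppose that $\bar xF=\sum m_\alpha g_\alpha$. On the smooth divisor $q_\alpha=0$ we have $m_\alpha/\bar x=F/g_\alpha$. There $\bar x$ and $g_\alpha$ have no common component, because $q_\alpha$ is general. So this quotient is a regular section of $\Oc(\cc_\epsilon)$. It extends to $X_a$, since $H^1(\Oc(\cc_\epsilon-\deg q_\alpha))=0$.

After changing $F$ by an element of $(\mathbf g)$, we may thus assume $m_\alpha=q_\alpha n_\alpha$ for all $\alpha$. Then $\bar xF=G\sum n_\alpha p_\alpha$, so $\bar x$ divides the sum. The $p_\alpha$ do not involve the barred variables, so we may discard from each $n_\alpha$ the monomials not divisible by $\bar x$. Dividing by $\bar x$ gives $F\in(\mathbf g)$, which proves \eqref{e:inj}.

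\textit{Conclusion.} Take an arc through $\ff_\Sigma$, and let $P_\cc$ be the part of $(\Lambda\otimes R)/(\bar\kappa_t)$ of multi-degree $\dd+\cc$. This $\Lambda$-module is free exactly when all syzygies of $\bar\kappa_k$ of multi-degree $\cc$ lift. By Proposition \ref{p:lift}, $P_\one$ is free. By \eqref{e:inj}, multiplication by $\bar x$ sends a minimal set of generators of $P_{\cc_\epsilon}$ to part of a basis of $P_\one$. So $P_{\cc_\epsilon}$ is free as well.

Consequently, for the general member of any component containing $\ff_\Sigma$, the tuple $\bar\kappa$ has as many independent syzygies of each multi-degree $\cc_\epsilon$ as $(\mathbf g,0,\dots,0)$ has. These numbers determine $\Sigma$, and $\delta_k$ does not depend on $\Sigma$. So no component contains two of the maps $\ff_\Sigma$.
\end{proof}

\subsection{Components that are not unirational}
The idea of importing irrationality from the moduli space $\mathcal M_g$ through space curves is used for Hilbert schemes of points in \cite{FPS}. Proposition \ref{p:lift} allows the same here.

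\begin{theorem}\label{t:moduli}
For every $g\geq2$ and all large $n$, some irreducible component of $\Bir_{(1^n)}$ dominates $\mathcal M_g$. In particular, for all large $n$ some component is not unirational.
\end{theorem}

\begin{proof}
Three general pencils of degree $2g+1$ embed any smooth curve $C$ of genus $g$ in $X_3$. Choose $e$ at least the regularity of all the resulting ideal sheaves $I_C$, viewed as sheaves on $\P^7$ by the Segre embedding. Let $\mathbf g$ be a basis of $H^0(I_C(e,e,e))$. Its size $r$ does not depend on $C$. It generates $I_C(e,e,e)$, and $\Sc(\one)$ is globally generated everywhere, because an $e$-regular sheaf has a linear presentation in degree $e$. So \S\ref{s:syz} gives a map $\ff_C$ for every $n\geq2r+40$.

Along any arc through $\ff_C$, generators of the relations among the equations of $C$ lift, by Proposition \ref{p:lift}. Hence $\bar\kappa_t$ defines a flat deformation of $C$. A component containing $\ff_C$ thus has a rational map to $\mathcal M_g$, which sends its general member to the curve $\bar\kappa=0$. The closure of the image contains $[C]$. As $C$ is arbitrary and there are finitely many components, one of these maps is dominant. Finally, $\mathcal M_{25}$ is of general type \cite{HM}.
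\end{proof}

\begin{remark}
Theorem \ref{t:count} determines $\log\log c(n)$ up to a constant factor. We have not optimized the constant $1/35$, and we do not know the best one. Nor do we know the smallest $n$ for which $\Bir_{(1^n)}$ has an irrational component. By Theorem \ref{t:main}, there is none for $n=3$.
\end{remark}

\end{document}
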